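\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\pt}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\we}{\wedge}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of the curvature formula]
{A short proof of the curvature formula for higher direct images of twisted holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

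\keywords{higher direct images, curvature formula, Gauss equation, families of compact K\"ahler manifolds}
\subjclass[2010]{32L10, 32G05}

\begin{abstract}
Choi and Schumacher computed the curvature of $R^qf_*\Omega^p_{\cX/S}(\cE)$ for a family
$f:\cX\to S$ of compact K\"ahler manifolds and an arbitrary hermitian holomorphic vector bundle $\cE$.
We obtain their formula from one application of the Gauss equation. The ambient metric is an
indefinite hermitian form that does not depend on the complex structure of the fibers and is
therefore preserved by horizontal transport. The proof uses no Levi-Civita connection,
K\"ahler identity, star operator or Lefschetz decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a holomorphic family $f:\cX\to S$ of compact K\"ahler manifolds is reflected
in the curvature of the $L^2$ metrics on the sheaves $R^qf_*\Omega^p_{\cX/S}(\cE)$, where $\cE$ is a
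hermitian holomorphic vector bundle on $\cX$.

For trivial $\cE$, Griffiths \cite{Gri70} derived this curvature from a flat connection that preserves
an indefinite hermitian form. For line bundles and $(p,q)=(n,0)$ it was found by Berndtsson
\cite{Ber09,Ber11}. His idea of viewing a direct image as a subbundle of a bundle of infinite rank
was pursued by Varolin \cite{Var22}. Differentiating harmonic forms along lifts of vector fields goes
back to Siu \cite{Siu86} and Schumacher \cite{Sch12}. The case $p+q=n$ with a fiberwise positive or
negative line bundle is due to Naumann \cite{Nau21} and to Berndtsson, P\u{a}un and Wang \cite{BPW22}.

Vector bundles were treated in \cite{MT08,LY14} for $p=n$, and in \cite{GS17} for $p=0$ and families of
Hermite-Einstein bundles. The formula for all $p$, $q$ and $\cE$ is Main Theorem~1 of Choi and
Schumacher \cite{CS24}. Their proof rests on covariant tensor calculus, including the variation of
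the Christoffel symbols, with a separate computation for each differential equation satisfied by the
Lie derivatives of a harmonic form.

The closest predecessor of our argument is the work of Wang. In \cite[Section~3]{Wan16} he obtains
a formula of Gauss type for all $(p,q)$ from Cartan's calculus. He also derives differential equations
for its terms, in part assuming that harmonic forms are $\pt$-closed. To differentiate the metric he
expresses the star operator through the Lefschetz decomposition and introduces dual representatives.
In \cite[Section~5]{Wan17} he shows that the Lie derivative connection commutes with the Lefschetz star
operator, and obtains a Chern connection on the bundle of all fiberwise forms. For $(0,q)$-forms,
such a connection and its commutation with $\dbar$ and $\dbar^*$ already occur in the work of Bismut,
Gillet and Soul\'e \cite{BGS88}.

Our aim is a short and complete proof of the Choi--Schumacher formula. We change the sign of the
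$L^2$ product on forms of odd antiholomorphic degree. The resulting form $Q$ is a hermitian version
of the pairing of differential forms on a symplectic manifold (\cite{Bry88}, \cite[Section~1]{Wan17}).
Horizontal transport is symplectic, so it preserves $Q$. This fact is equivalent to Wang's commutation
theorem, but stated for $Q$ it needs neither the star operator nor primitive forms. It then does three
jobs. It identifies the Chern connection. It turns the equations for $\dbar$, which are components of
$\nabla^2=\Theta$, into the equations for $\dbar^*$. And it lets us apply the Gauss equation to the
full Lie derivative, as Griffiths did to the flat connection, so that the signs of the
Kodaira-Spencer terms are read off from the signature of $Q$. The ingredients are classical, and what
we contribute is this shorter route through them.

The proof occupies Sections~\ref{S:pre}--\ref{S:formula}. Besides Hodge theory on a single fiber, it
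quotes only the Kodaira-Spencer theorem on smooth dependence on parameters. The last two sections are
complements.

\tableofcontents

\section{Notation and statement of the result}\label{S:notation}

Throughout, $f:\cX\to S$ is a proper holomorphic submersion of complex manifolds with $n$-dimensional
fibers $\cX_s$, and $\omega$ is a closed real $(1,1)$-form on $\cX$ that induces K\"ahler forms
$\omega_s=\ii g_{\alpha\ol\beta}dz^\alpha\we dz^{\ol\beta}$ on the fibers. We fix a hermitian holomorphic
vector bundle $(\cE,h)$ on $\cX$, with Chern connection $\nabla=\pt+\dbar$ and curvature
$\Theta=\nabla^2$.

As in \cite[Sections~3.4 and~7]{CS24}, the sheaf $R^qf_*\Omega^p_{\cX/S}(\cE)$ is assumed to be
\emph{locally free with fibers} $H^q(\cX_s,\Omega^p_{\cX_s}(\cE))$. By Grauert's theorems
\cite[Chapter~10]{GR84} this means that the dimension of these spaces is locally constant, which is
always true outside a nowhere dense analytic subset. The condition on the fibers cannot be dropped
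(Remark~\ref{R:jump}).

On a fiber, $\inner{\cdot,\cdot}$ is the $L^2$ product of $\cE$-valued forms, linear in the first
argument. A star denotes the formal adjoint, $\Lambda=(\omega_s\we)^*$, and $G$ is the Green's
operator of $\Box=\Box_{\dbar}$. Cohomology classes are identified with harmonic forms, which gives
the direct image its metric. If $D$ is the Chern connection of this metric, then
\[
R(\pt_s,\pt_{\ol s},\psi,\ol\psi)=\inner{(D_sD_{\ol s}-D_{\ol s}D_s)\psi,\psi}.
\]

We work in local holomorphic coordinates $s^i$ on $S$ in which the given tangent vector $\pt_s$ is a
coordinate field. Its \emph{horizontal lift} $v=\pt_s+a^\alpha\pt_\alpha$ is determined by
$\omega(v,\pt_{\ol\beta})=0$. Let $\delta_\xi$ denote contraction with a vector field $\xi$, and
abbreviate $\delta_\alpha=\delta_{\pt_\alpha}$. On the fibers we set
\[
A_s=\dbar v=A^\alpha_{\ol\beta}\,\pt_\alpha\otimes dz^{\ol\beta},\qquad
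\eta_s=-\delta_v\Theta=\eta_{\ol\beta}\,dz^{\ol\beta},\qquad
\eta_{\ol s}=(\eta_{\ol\alpha})^*\,dz^\alpha .
\]
The Kodaira-Spencer form $A_s$ and its conjugate $A_{\ol s}$ define the operators
\[
K=A^\alpha_{\ol\beta}\,dz^{\ol\beta}\we\delta_\alpha,\qquad
\ol K=\ol{A^\alpha_{\ol\beta}}\,dz^{\beta}\we\delta_{\ol\alpha}.
\]
In cup products a $(k,l)$-form $\chi$ is regarded as a $(0,l)$-form with values in $\Omega^k(\cE)$. Thus
antiholomorphic differentials are inserted or removed just behind the holomorphic ones:
\begin{equation}\label{E:cup}
A_s\cup\chi=(-1)^{k-1}K\chi,\qquad
A_{\ol s}\cup\chi=(-1)^k\ol K\chi,\qquad
\eta_s\cup\chi=(-1)^k\eta_s\we\chi .
\end{equation}

\begin{maintheorem}[{\cite[Main Theorem~1]{CS24}}]
Let $\psi$ be a harmonic $\cE$-valued $(p,q)$-form on a fiber. Then the curvature of
$R^qf_*\Omega^p_{\cX/S}(\cE)$ satisfies
\begin{align*}
R(\pt_s,\pt_{\ol s},\psi,\ol\psi)
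={}&\inner{L_{[v,\ol v]}\psi,\psi}+\inner{\Theta(v,\ol v)\psi,\psi}
-\inner{Gw_s,w_s}+\inner{Gw_{\ol s},w_{\ol s}}\\
&+\norm{A_s\cup\psi}^2-\norm{A_{\ol s}\cup\psi}^2,
\end{align*}
where $L$ is the Lie derivative and
\begin{align*}
w_s&=\pt(A_s\cup\psi)+A_s\cup\pt\psi+\eta_s\cup\psi,\\
w_{\ol s}&=(-1)^p\pt^*(A_{\ol s}\cup\psi)+(-1)^pA_{\ol s}\cup\pt^*\psi+[\Lambda,\ii\eta_{\ol s}]\psi .
\end{align*}
\end{maintheorem}

Polarization recovers the whole tensor. The field $[v,\ol v]$ is tangent to the fibers, and
Proposition~\ref{P:bracket} expresses the first term through the geodesic curvature
$c(\omega)=-\ii\,\omega(v,\ol v)$.

\begin{remark}
In \cite{CS24} the product $\eta_s\cup\psi$ is written $\eta_s\we\psi$, and the printed formulas hold
with the signs \eqref{E:cup}. If $dz^{\ol\beta}$ is instead placed in front of the whole form, as in
\cite[Definition~3.2]{CS24}, the first summand of $w_s$ needs a minus sign. The intended operator is
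unambiguous: the coordinate expression in the proof of \cite[Proposition~6.3]{CS24} is the operator
$W$ of \eqref{E:dbar} below.
\end{remark}

\section{Preliminaries}\label{S:pre}

\subsection{Lie derivatives of relative forms}
The Lie derivative of $\cE$-valued forms on $\cX$ along a complex vector field $\xi$ has the two
equivalent descriptions
\begin{equation}\label{E:Lie}
L_\xi=\nabla\delta_\xi+\delta_\xi\nabla,\qquad
L_\xi(\gamma\otimes e)=L_\xi\gamma\otimes e+\gamma\otimes\nabla_\xi e,
\end{equation}
where $\gamma$ is a scalar form and $e$ is a section of $\cE$. They give, respectively,
\begin{equation}\label{E:Cartan}
[\nabla,L_\xi]=[\nabla^2,\delta_\xi]=-(\delta_\xi\Theta)\we{},\qquad
[L_v,L_{\ol v}]=L_{[v,\ol v]}+\Theta(v,\ol v).
\end{equation}

A \emph{relative form} is a smooth family of $\cE$-valued forms on the fibers, that is, a form on $\cX$
modulo the ideal generated by the $ds^i$ and their conjugates. For $\xi=v,\ol v,[v,\ol v]$ the
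functions $\xi(s^i)$ and $\xi(\ol{s^i})$ are constant, so $L_\xi$ preserves this ideal, as does $\nabla$.
Hence these operators act on relative forms, and \eqref{E:Cartan} remains valid there.

Since $L_vdz^\alpha=da^\alpha$ and $L_vdz^{\ol\beta}=0$, on relative forms we have
\[
L_v=L_v'+K,\qquad L_{\ol v}=L_{\ol v}'+\ol K,
\]
where $L_v'$ and $L_{\ol v}'$ preserve the type, while $K$ and $\ol K$ have bidegrees $(-1,1)$ and
$(1,-1)$. The components of bidegree $(0,1)$ of the first identity in \eqref{E:Cartan}, for $\xi=v$ and
$\xi=\ol v$, are therefore
\begin{equation}\label{E:dbar}
[\dbar,L_v']=W:=K\pt-\pt K+\eta_s\we{},\qquad [\dbar,L_{\ol v}']=0 .
\end{equation}

\subsection{Harmonic forms in families}
Let $H$ be the fiberwise orthogonal projection onto the harmonic forms \emph{of type $(p,q)$}; it
vanishes on all other types. For a $(p,q)$-form $\chi$ on a fiber we have $\chi=H\chi+\Box G\chi$, and
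$G$ commutes with $\dbar$ and $\dbar^*$. Hence
\begin{equation}\label{E:Hodge}
\norm{(1-H)\chi}^2=\inner{G\dbar\chi,\dbar\chi}+\inner{G\dbar^*\chi,\dbar^*\chi}.
\end{equation}

We use the following theorem of Kodaira and Spencer (\cite{KS60}, \cite[Section~7.1]{Kod86}).
\emph{If a smooth family of formally self-adjoint, strongly elliptic operators on a compact manifold has
kernels of constant dimension, then the projections onto the kernels and the Green's operators send
smooth families of sections to smooth families.}

So $H$ and $G$ act on relative $(p,q)$-forms, and the smooth sections of the direct image are the
fiberwise harmonic relative $(p,q)$-forms. In other bidegrees $G$ will only be used on one fiber at a time.

\section{Computation of the curvature}\label{S:comp}

\subsection{An indefinite hermitian form}
For relative forms $\chi,\psi$ with type components $\chi^{k,l},\psi^{k,l}$ we define a function on the base by
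\[
Q(\chi,\psi)=\sum_{k,l}(-1)^{l-q}\inner{\chi^{k,l},\psi^{k,l}} .
\]
It equals $\inner{\chi,\psi}$ whenever one of the two arguments has type $(p,q)$.

\begin{lemma}\label{L:Q}
For all relative forms $\chi$ and $\psi$,
\[
\pt_sQ(\chi,\psi)=Q(L_v\chi,\psi)+Q(\chi,L_{\ol v}\psi).
\]
The same holds for $\pt_{\ol s}$ with $v$ and $\ol v$ interchanged.
\end{lemma}

\begin{proof}
Let $\pi=-\ii g^{\ol\beta\alpha}\pt_\alpha\we\pt_{\ol\beta}$ be the Poisson bivector of $\omega_s$. On
$1$-forms, the hermitian form $\ii\,\pi(\gamma_1,\ol{\gamma_2})$ is the pointwise inner product of the
$(1,0)$-parts minus that of the $(0,1)$-parts. Its extension to the exterior algebra by determinants
is thus $(-1)^l$ times the inner product on $(k,l)$-forms, different types being orthogonal. Tensoring
with $h$ and integrating against $\omega_s^n/n!$ gives $(-1)^qQ$. So $Q$ depends only on the symplectic
manifold $(\cX_s,\omega_s)$ and on the smooth hermitian bundle over it.

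Let $\xi$ be the real or the imaginary part of $v$. Since $f$ is proper, the flow $\Phi_t$ of $\xi$ exists
near a given fiber for small $t$, and it maps fibers onto fibers. The form $\delta_\xi\omega$ vanishes on
every fiber, hence so does $L_\xi\omega=d\delta_\xi\omega$. Thus $\Phi_t:\cX_s\to\cX_{s(t)}$ is symplectic.
Parallel transport along the flow lines lifts it to an isometry of $\cE$. Therefore
\[
Q(\chi,\psi)(s(t))=Q(\Phi_t^*\chi,\Phi_t^*\psi)(s).
\]
By \eqref{E:Lie}, the derivative of $\Phi_t^*$ at $t=0$ is $L_\xi$. Differentiate, and combine the two
choices of $\xi$.
\end{proof}

\subsection{Auxiliary formulas}
Applied to forms of types $(k,l)$ and $(k-1,l+1)$, Lemma~\ref{L:Q} says that $\ol K=K^*$. Applied to
forms of equal type, it says that
\begin{equation}\label{E:metric}
\pt_s\inner{\chi,\psi}=\inner{L_v'\chi,\psi}+\inner{\chi,L_{\ol v}'\psi},
\end{equation}
and likewise for $\pt_{\ol s}$. If we differentiate $\inner{\dbar\chi,\psi}=\inner{\chi,\dbar^*\psi}$
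by this rule, we get
\[
\inner{\chi,[\dbar^*,L_{\ol v}']\psi}=\inner{[\dbar,L_v']\chi,\psi}
\]
for all $\chi,\psi$, and the same with $v$ and $\ol v$ interchanged. So \eqref{E:dbar} implies
\begin{equation}\label{E:dbarstar}
[\dbar^*,L_{\ol v}']=W^*,\qquad [\dbar^*,L_v']=0 .
\end{equation}

\subsection{The Chern connection and the Gauss equation}

\begin{proposition}\label{P:Chern}
The Chern connection of $R^qf_*\Omega^p_{\cX/S}(\cE)$ is given by $D_s=HL_v$ and $D_{\ol s}=HL_{\ol v}$.
\end{proposition}

\begin{proof}
By the Leibniz rule and \eqref{E:metric}, it suffices to show that $HL_{\ol v}'\psi=0$ for every local
holomorphic section $\psi$. Locally over $S$, such a section is the class of a $\dbar$-closed
$(0,q)$-form on $\cX$ with values in $\Omega^p_{\cX/S}(\cE)$. Lift this form to a smooth $\cE$-valued
$(p,q)$-form $\varphi$ on $\cX$. Then $\dbar\varphi$ lies in the ideal generated by the holomorphic
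differentials $ds^i$, and so does $\delta_{\ol v}\dbar\varphi$. By \eqref{E:Lie}, on the fibers we have
$L_{\ol v}'\varphi=\dbar\delta_{\ol v}\varphi$.

The harmonic representative is $\psi=\varphi-\dbar u$, where $u=\dbar^*G\varphi$ is a smooth relative form.
By \eqref{E:dbar}, the form $L_{\ol v}'\psi=\dbar(\delta_{\ol v}\varphi-L_{\ol v}'u)$ is $\dbar$-exact on
each fiber, so $H$ annihilates it.
\end{proof}

\begin{proposition}\label{P:Gauss}
Let $\psi$ be a smooth section of the direct image, and set $\sigma=(1-H)L_v\psi$ and
$\tau=(1-H)L_{\ol v}\psi$. Then
\[
R(\pt_s,\pt_{\ol s},\psi,\ol\psi)=\inner{[L_v,L_{\ol v}]\psi,\psi}-Q(\sigma,\sigma)+Q(\tau,\tau).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{P:Chern} the left side equals
\[
Q\bigl(L_v(L_{\ol v}\psi-\tau)-L_{\ol v}(L_v\psi-\sigma),\,\psi\bigr).
\]
On every fiber, $\sigma$ and $\tau$ are $Q$-orthogonal to the harmonic $(p,q)$-forms. Applying $\pt_s$ to
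$Q(\tau,\psi)=0$ gives $Q(L_v\tau,\psi)=-Q(\tau,L_{\ol v}\psi)=-Q(\tau,\tau)$. In the same way, applying
$\pt_{\ol s}$ to $Q(\sigma,\psi)=0$ gives $Q(L_{\ol v}\sigma,\psi)=-Q(\sigma,\sigma)$.
\end{proof}

\section{Curvature formula for \texorpdfstring{$R^qf_*\Omega^p_{\cX/S}(\cE)$}{the direct image}}\label{S:formula}

\begin{proof}[Proof of the Main Theorem]
Extend $\psi$ to a smooth local section. Since $\dbar\psi=\dbar^*\psi=0$ on all fibers, \eqref{E:dbar} and
\eqref{E:dbarstar} give
\[
\dbar L_v'\psi=W\psi,\qquad \dbar^*L_v'\psi=0,\qquad
\dbar L_{\ol v}'\psi=0,\qquad \dbar^*L_{\ol v}'\psi=W^*\psi .
\]
We have $\sigma=(1-H)L_v'\psi+K\psi$ and $\tau=(1-H)L_{\ol v}'\psi+\ol K\psi$. In both sums the first term
has type $(p,q)$, and the second has antiholomorphic degree $q\pm1$, where $Q$ is negative. So
\eqref{E:Hodge} yields
\[
Q(\sigma,\sigma)=\inner{GW\psi,W\psi}-\norm{A_s\cup\psi}^2,\qquad
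Q(\tau,\tau)=\inner{GW^*\psi,W^*\psi}-\norm{A_{\ol s}\cup\psi}^2 .
\]
Insert these values and the second identity of \eqref{E:Cartan} into Proposition~\ref{P:Gauss}. This is the
asserted formula with $W\psi$ and $W^*\psi$ in place of $w_s$ and $w_{\ol s}$.

It remains to compare notation. By \eqref{E:cup}, $w_s=(-1)^pW\psi$. At a point where
$(g_{\alpha\ol\beta})$ is the identity matrix we have $\Lambda=-\ii\sum_\alpha\delta_{\ol\alpha}\delta_\alpha$, so
$[\Lambda,\ii\eta_{\ol s}]=\sum_\alpha(\eta_{\ol\alpha})^*\delta_{\ol\alpha}=(\eta_s\we)^*$. With \eqref{E:cup}
and $\ol K=K^*$ we conclude that
\[
w_{\ol s}=\bigl(\pt^*\ol K-\ol K\pt^*+(\eta_s\we)^*\bigr)\psi=W^*\psi. \qedhere
\]
\end{proof}

\begin{remark}\label{R:jump}
The formula can fail where the cohomology jumps, even if the sheaf is locally free. Let $\cX=X\times S$,
where $S$ is a small disc and $X$ is an elliptic curve of area one for $\omega=\ii dz\we d\ol z$. Let
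$\cE$ be the trivial hermitian bundle of rank two with the holomorphic structure
\[
\dbar+M(s)\,d\ol z,\qquad M(s)=s^2\begin{pmatrix}0&0\\-s&1\end{pmatrix}.
\]
By Fourier expansion, the holomorphic sections on $\cX_s$ are the constant vectors in $\ker M(s)$. So
$f_*\cE$ is free with generator $\psi=(1,s)^T$, and $\norm{\psi}^2=1+|s|^2$ gives
$R(\pt_s,\pt_{\ol s},\psi,\ol\psi)=-1$ at $s=0$. But $v=\pt_s$, and $\Theta$ vanishes at all points of $\cX_0$,
so all six terms on the right side are zero there.
\end{remark}

\section{Additional formulas}

The statement in \cite{CS24} is accompanied by an expression for its first term
\cite[Proposition~8.2]{CS24}, proved there by a Weitzenb\"ock computation. It also follows directly
from \eqref{E:Lie}.

\begin{proposition}\label{P:bracket}
Let $c=c(\omega)$. For harmonic $(p,q)$-forms $\chi$ and $\psi$ on a fiber,
\begin{align*}
\inner{L_{[v,\ol v]}\chi,\psi}
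={}&\inner{\chi,\pt c\we\pt^*\psi}+\inner{\pt\chi,\pt c\we\psi}\\
={}&\inner{c\,\Box_\pt\chi,\psi}-\inner{c\,\pt\chi,\pt\psi}-\inner{c\,\pt^*\chi,\pt^*\psi}\\
&+\inner{\chi,\pt c\we\pt^*\psi}+\inner{\pt c\we\pt^*\chi,\psi}.
\end{align*}
\end{proposition}

\begin{proof}
From $\delta_{[v,\ol v]}=[L_v,\delta_{\ol v}]$ and $d\omega=0$ we get
\[
\delta_{[v,\ol v]}\omega=L_v\delta_{\ol v}\omega-L_{\ol v}\delta_v\omega+d\bigl(\omega(v,\ol v)\bigr).
\]
On the fibers this equals $\ii\,dc$, because $\delta_v\omega$ and $\delta_{\ol v}\omega$ are zero as relative
forms. Write $[v,\ol v]=Y+Z$ with $Y$ of type $(1,0)$ and $Z$ of type $(0,1)$. Then
$Y=g^{\ol\beta\alpha}(\pt_{\ol\beta}c)\,\pt_\alpha$, so $\delta_Y=(\pt c\we)^*$, as $c$ is real.

The type-preserving part of $L_{[v,\ol v]}$ is $\pt\delta_Y+\delta_Y\pt+\dbar\delta_Z+\delta_Z\dbar$. The last
two summands contribute nothing, since $\dbar^*\psi=0$ and $\dbar\chi=0$. This proves the first equality.
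For the second, add the following two instances of the Leibniz rule:
\begin{align*}
\inner{c\,\pt^*\pt\chi,\psi}&=\inner{c\,\pt\chi,\pt\psi}+\inner{\pt\chi,\pt c\we\psi},\\
\inner{c\,\pt\pt^*\chi,\psi}&=\inner{c\,\pt^*\chi,\pt^*\psi}-\inner{\pt c\we\pt^*\chi,\psi}. \qedhere
\end{align*}
\end{proof}

\section{Line bundle case}

The later sections of \cite{CS24} specialize the general formula. We rederive only one of those results,
which is sensitive to the relative sign in $W$ and so confirms the conventions \eqref{E:cup}.

\begin{theorem}[{\cite[Main Theorem~2]{CS24}}]
Let $\cE=\cL$ be a line bundle with $\omega=\ii\Theta$, let $q=0$, and put $m=n-p$. Then
\begin{align*}
R(\pt_s,\pt_{\ol s},\psi,\ol\psi)={}&(m+1)\inner{c(\omega)\psi,\psi}-\inner{c(\omega)\pt\psi,\pt\psi}\\
&+(m+1)\inner{(\Box+1)^{-1}(A_s\cup\psi),A_s\cup\psi}-\inner{G(A_s\cup\pt\psi),A_s\cup\pt\psi}.
\end{align*}
\end{theorem}

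\begin{proof}
Here $\eta_s=0$ and $\Theta(v,\ol v)=c(\omega)$, while $w_{\ol s}$ and $A_{\ol s}\cup\psi$ vanish because $q=0$.
We use the K\"ahler identity $\pt^*=\ii[\Lambda,\dbar]$ and the Bochner-Kodaira-Nakano identity, which reads
$\Box_\pt=\Box+n-k$ on $k$-forms \cite[Chapter~VII]{Dem}. They give
\[
\pt^*\psi=0,\qquad \pt^*\pt\psi=m\psi,\qquad \Box\pt=\pt(\Box+1).
\]
By the last equation the image of $\pt$ lies in the image of $\Box$, and $G\pt=\pt(\Box+1)^{-1}$.

The component of bidegree $(2,-1)$ of the first identity in \eqref{E:Cartan}, for $\xi=\ol v$, is
$[\pt,\ol K]=0$. Hence $[\pt^*,K]=0$. So $\mu=K\psi$ and $\nu=K\pt\psi$ satisfy $\pt^*\mu=0$ and
$\pt^*\nu=m\mu$. With $W\psi=\nu-\pt\mu$ and $u=(\Box+1)^{-1}\mu$ we find
\begin{align*}
\inner{GW\psi,W\psi}&=\inner{G\nu,\nu}-2m\inner{u,\mu}+\inner{u,(\Box+m)\mu}\\
&=\inner{G\nu,\nu}+\norm{\mu}^2-(m+1)\inner{u,\mu}.
\end{align*}
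Now apply the Main Theorem and Proposition~\ref{P:bracket}.
\end{proof}

\end{document}
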